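\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Zero weight space as a Weyl group module: irreducibility and the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Throughout, $G$ is a complex simple algebraic group of adjoint type and rank $\ell$, with maximal torus $T$ and Weyl group $W$. For $\lambda$ in the semigroup $\Lambda^+$ of dominant characters of $T$, the zero weight space $V(\lambda)_0$ of the irreducible module $V(\lambda)$ is a nonzero representation of $W$. Kumar and Prasad [KP] proved that its dimension $d(\lambda)$ is piecewise polynomial on the cosets of a lattice. The older problem behind their work is to understand the $W$-module itself (cf. the survey [H]). We study its two extremes: when is $V(\lambda)_0$ irreducible, and when does it contain every irreducible representation of $W$?

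The first question is answered completely. Number the fundamental weights $\omega_i$ as in Bourbaki. For classical groups write $\lambda=(\lambda_1,\dots,\lambda_n)$ in the usual coordinates, with sum zero in type $A$. In types $B,C,D$, let $\varpi_i=(1,\dots,1,0,\dots,0)$, with $i$ ones.

\begin{theorem}\label{A}
Let $\lambda\in\Lambda^+$ be nonzero. The $W$-module $V(\lambda)_0$ is irreducible if and only if, up to a diagram automorphism, $\lambda$ is in the following list.
\begin{itemize}
\item[\rm(1)] Type $A_{n-1}$: the weights with $\lambda_n=-1$; the weights $a\omega_1$ and $a\omega_1+\omega_j$; and, for $n=5$, the weight $5\omega_2$.
\item[\rm(2)] Type $B_n$ $(n\ge2)$: $\varpi_i$, $1\le i\le n$.
\item[\rm(3)] Type $C_n$ $(n\ge3)$: $2\varpi_1$, and $\varpi_i$ for even $i$.
\item[\rm(4)] Type $D_n$ $(n\ge4)$: $2\varpi_1$, $\varpi_i$ for even $i$, and $\varpi_1+\varpi_n$ if $n$ is odd.
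\item[\rm(5)] Type $E_6$: $\omega_2$, $\omega_1+\omega_6$, $3\omega_1$, $\omega_1+\omega_3$.
\item[\rm(6)] Type $E_7$: $\omega_1,\omega_6,2\omega_7$. Type $E_8$: $\omega_1,\omega_8$.
\item[\rm(7)] Type $F_4$: $\omega_1,\omega_4$. Type $G_2$: $\omega_1,\omega_2$.
\end{itemize}
\end{theorem}

Let $\sigma(\lambda)$ be the number of nonzero coefficients in $\lambda=\sum a_i\omega_i$. In the list above, $\sigma(\lambda)$ can be about $\sqrt{2\ell}$. Our second main result says that slightly beyond this point the opposite extreme always occurs.

\begin{theorem}\label{B}
For every $\epsilon\in(0,1)$ there is a constant $C$, independent of $G$, with the following property. If $\lambda\in\Lambda^+$ and
$$\sigma(\lambda)\ge C\sqrt{\ell}\,\log(2\ell),$$
then $V(\lambda)_0$ contains the regular representation $\bc[W]$. In fact, it contains at least $d(\lambda)^{1-\epsilon}$ copies of it.
\end{theorem}

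Thus, for all regular highest weights, every irreducible $W$-module occurs in $V(\lambda)_0$ with multiplicity $d(\lambda)^{1-o(1)}$, uniformly as $\ell\to\infty$. The hypothesis is optimal up to the logarithm in each classical series (cf. Remark \ref{last}).

For a fixed group we have the following complement. Call $\omega_i$ {\em thin} if $|W\omega_i|\le2\ell$. The thin weights are the highest weights of the defining representations of the classical groups, up to diagram automorphisms and the coincidences $B_2=C_2$, $A_3=D_3$. Let $\delta(\lambda)$ be the distance from $\lambda$ to the union of the origin and the rays through the thin weights.

\begin{theorem}\label{C}
There is a constant $c=c(G)$ such that every $V(\lambda)_0$ is the direct sum of a free $\bc[W]$-module and a module of dimension at most $c\,d(\lambda)/(1+\delta(\lambda))$. In particular, for exceptional $G$, all but finitely many $V(\lambda)_0$ contain $\bc[W]$.
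\end{theorem}

In type $A$, the proof of Theorem \ref{A} rests on an operator identity which is forced by irreducibility and involves only a subgroup $\GL_4$ (cf. Lemma \ref{local}). The other types are treated in Section \ref{other}. For Theorems \ref{B} and \ref{C}, we find a vector of weight zero which, as a function, is nonzero at exactly one point of a $W$-orbit. For Theorem \ref{B} the point is built from a graph without automorphisms, and the vector is a random product of Pl\"ucker coordinates.

We now describe earlier work. Gutkin [Gu] and Kostant [Ko] found the irreducible zero weight spaces with $\lambda_n=-1$ in type $A$, and Gay [G] related the general type $A$ problem to plethysm. Reeder [R1], [R2] computed the zero weight spaces of the small representations (those in which twice a root is never a weight). In [R3] he gave a character formula for $V(\lambda)_0$ and made it explicit in rank two and for $A_3$. He also classified the irreducible cases for $D_4$ and $F_4$, and for $E_6$ apart from two representations of degree $81$, which were left open. Le Floch and Smilga [LS] determined when the longest element of $W$ acts by a scalar, and we borrow their use of Cartan products. When $-1\in W$, Theorem \ref{A} is a short deduction from their result. The new work in Theorem \ref{A} concerns the series $A_n$ and $D_{2r+1}$ and the open case of $E_6$.

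In type $A$, asymptotic regularity along a fixed ray was conjectured by Kahle and Micha{\l}ek [KM] and proved by Kuppel [Ku]. The rank is fixed in these works, whereas the point of Theorem \ref{B} is its uniformity in the rank. We do not obtain a positive rule for the exact multiplicities, and we do not know whether the logarithm in Theorem \ref{B} is needed.

\section{Notation}

Let $\tilde G$ be the simply connected cover of $G$, and let $\ft$ be the reflection representation of $W$. The semigroup $\Lambda^+$ consists of the dominant weights of $\tilde G$ in the root lattice. For any dominant weight $\lambda$ of $\tilde G$, regard $f\in V(\lambda)$ as the function whose value at $g\in\tilde G$ is the coefficient of the highest weight vector in $g^{-1}f$. It is standard that
$$\mathcal R=\bigoplus_\lambda V(\lambda)\subset\bc[\tilde G]$$
is a unique factorization domain, with $V(\lambda)V(\mu)=V(\lambda+\mu)$. Hence $d(\lambda+\mu)\ge d(\lambda)$ for $\lambda,\mu\in\Lambda^+$. Nonzero elements of $V(\omega_i)$ are prime, because of the grading. For $\beta\in W\omega_i$, let $p_\beta\in V(\omega_i)$ be a nonzero vector of weight $\beta$.

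If $U\subset\mathcal R$ is a nonzero finite dimensional subspace and $z,z'\in\mathcal R$ are nonzero, then
\begin{equation}\label{prop}
z'U\subset zU\quad\Longrightarrow\quad z'\in\bc z,
\end{equation}
since multiplication by $z'/z$ has an eigenvector in $U$. We also recall that, for $\lambda\in\Lambda^+$, no weight of $V(\lambda)$ has larger multiplicity than zero.

We write $[n]=\{1,\dots,n\}$ and $\pm J=J\cup(-J)$. The defining representation of a classical group has the usual weight basis $e_a$. For a set $S$ of indices, $e_S$ is the exterior product of the $e_a$, $a\in S$. A representative of $w\in W$ in $\tilde G$ is denoted by $\dot w$.

\section{Irreducible zero weight spaces for $\PGL_n$}

In this section $\lambda\in\bz^n$ is weakly decreasing with sum zero, and $W=S_n$. Irreducibility is unchanged when $\lambda$ is replaced by its dual $(-\lambda_n,\dots,-\lambda_1)$. If $\lambda_n=-1$, then $\lambda+(1,\dots,1)$ is a partition of $n$, and $V(\lambda)_0$ is irreducible by Schur--Weyl duality [Gu], [Ko].

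The isomorphism in the next lemma is a known stability property of plethysm; we include a proof. The symbol $S_\nu$ denotes a Schur functor.

\begin{lemma}\label{stable}
Suppose $\lambda_2\le0$. Put $k=-\lambda_n$ and $\nu=(\lambda_2+k,\dots,\lambda_n+k)$. Then $V(\lambda)_0\simeq S_\nu(\ft)\otimes\operatorname{sgn}^k$. It is irreducible if and only if $\lambda_2-\lambda_n\le1$.
\end{lemma}

\begin{proof}
Let $P\subset\GL_n$ be the stabilizer of the hyperplane $\ft\subset\bc^n$. It contains $S_n$. The irreducible $P$-quotient of $V(\lambda)\otimes\det^k$ is $(\bc^n/\ft)^{\otimes(\lambda_1+k)}\otimes S_\nu(\ft)$. The product of $P$ and the diagonal torus is dense in $\GL_n$. So if a weight vector lies in the kernel of the quotient map, its whole orbit does, and the vector is zero. Thus the weight space $(k,\dots,k)$ injects into $S_\nu(\ft)$. The dimensions agree: as $\nu_1\le k$, deleting the first row is a bijection from the semistandard tableaux of shape $(\lambda_1+k,\nu)$ and content $(k^n)$ to those of shape $\nu$ in the letters $2,\dots,n$.

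If $\nu_1\le1$, then $S_\nu(\ft)$ is an exterior power of $\ft$, which is irreducible. If $\nu_1\ge2$, the square of a highest root vector of $\mathfrak{gl}(\ft)$ acts nontrivially, since the last part of $\nu$ is zero. So $\operatorname{End}S_\nu(\ft)$ contains the $\GL(\ft)$-module of highest weight $(2,0,\dots,0,-2)$. This module is the complement of $\ft\otimes\ft^*$ in $S^2\ft\otimes S^2\ft^*$, and therefore has a nonzero $\mathrm O(\ft)$-invariant. Hence $S_\nu(\ft)$ is reducible already under $\mathrm O(\ft)\supset S_n$.
\end{proof}

The condition $\lambda_2-\lambda_n\le1$ implies $\lambda_2\le0$, and describes the weights $a\omega_1$ and $a\omega_1+\omega_j$. It remains to treat the {\em wide} weights, by which we mean those with
$$\lambda_1\ge2,\qquad\lambda_2\ge1,\qquad\lambda_{n-1}\le-1,\qquad\lambda_n\le-2.$$
These exist only for $n\ge4$.

We use the operators $C_{ij}=E_{ij}E_{ji}=C_{ji}$ on $V(\lambda)_0$, as in Millson--Toledano Laredo [MT]. (They satisfy the infinitesimal braid relations, whose $S_n$-irreducible representations were studied by Marin [M]. We do not use his results.) Consider an irreducible submodule of dimension $2a+1$, that is, of {\em spin} $a$, for the $\mathfrak{sl}_2$ with indices $i,j$. On its zero weight line, $C_{ij}$ acts by $a(a+1)$ and the transposition $s_{ij}$ by $(-1)^a$. So $s_{ij}$ is a polynomial in $C_{ij}$, and so is $E_{ij}^2E_{ji}^2=C_{ij}(C_{ij}-2)$.

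Let $N_{ab}$ be the subspace where $C_{12}=a(a+1)$ and $C_{34}=b(b+1)$. Let $P_{ab}$ be the projection onto it, which is orthogonal for a $\mathrm U_n$-invariant inner product.

\begin{lemma}\label{local}
Suppose $V(\lambda)_0$ is irreducible. If $a-a'$ and $b-b'$ are both even and nonzero, then for every polynomial $F$,
\begin{equation}\label{test}
P_{a'b'}\,F(C_{23})\,P_{ab}=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Schur's lemma $\sum_{i<j}F(C_{ij})$ is a scalar, so $\sum_{i<j}P_{a'b'}F(C_{ij})P_{ab}=0$. Unless $ij\in\{13,14,23,24\}$, the operator $C_{ij}$ commutes with $C_{12}$ or with $C_{34}$, and its term vanishes. The four remaining operators are conjugate under $\langle s_{12},s_{34}\rangle$. This group acts by the same character on $N_{ab}$ and $N_{a'b'}$, so the four terms are equal.
\end{proof}

Let $\mathcal T(\lambda)$ be the set of weakly decreasing $\tau\in\bz^4$ with sum zero and $\lambda_j\ge\tau_j\ge\lambda_{n-4+j}$ for all $j$. By the branching rule, $V(\tau)$ occurs in $V(\lambda)|_{\GL_4}$. Its multiplicity space is a $\GL_{n-4}$-module with trivial central character, so zero is one of its weights. Hence $V(\tau)_0$ embeds in $V(\lambda)_0$, compatibly with the operators in \eqref{test}. Call $\tau$ {\em forbidden} if one of the identities \eqref{test} fails on $V(\tau)_0$. This notion is invariant under duality. If $\mathcal T(\lambda)$ contains a forbidden weight, then $V(\lambda)_0$ is reducible.

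\begin{proposition}\label{forb}
The following weights of $\PGL_4$ are forbidden:
\begin{itemize}
\item[\rm(a)] every $\tau$ with $\tau_1-\tau_3\ge4$ and $\tau_2-\tau_4\ge4$;
\item[\rm(b)] $\tau=(2+c,0,-c,-2)$, for $c=0,1,2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\fm=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ have indices $12$ and $34$. Write $p_S$ for $e_S\in\mathcal R$. The elements
$$p_1,\ p_3,\ p_{13},\ p_{123},\ p_{134},\qquad p_{12},\ p_{34},\qquad u=p_1p_{234}-p_2p_{134}$$
are highest weight vectors for $\fm$. Define the {\em charge} of a monomial as the number of its indices in $\{1,2\}$ minus the number in $\{3,4\}$. A product of these elements of charge zero has weight $(a,-a,b,-b)$ with $a,b\in\bz$. The $\fm$-module it generates then meets $N_{ab}$ in a line.

(a) Write $\tau=\sum a_i\omega_i$. Then $a_2+\min(a_1,a_3)\ge4$ and $a_1+2a_2+3a_3\equiv0\pmod4$. We claim that $V(\tau)$ contains an element
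$$f=u^c\,p_{12}^x\,p_{34}^y\,h,\qquad c+x+y=4,\quad x,y\le2,$$
of charge zero, where $h$ is a monomial in the first five elements above. Take $c=\min(a_1,a_3,4)$ and $|x-y|\le1$. The charge of $h$ can be any even integer of absolute value at most $a_1+a_3-2c$, and we need it to be $2(y-x)$. This is possible unless $a_1=a_3=c$ is odd. In that case $a_2$ is even, so $a_2\ge5-c$, and we use $c-1$ instead of $c$.

The commuting derivations $E_{14},E_{32}$ kill $h$. The automorphism $\exp(sE_{14}+tE_{32})$ sends $u,p_{12},p_{34}$ to
$$u+s\,p_1p_{123}-t\,p_3p_{134},\qquad p_{12}+t\,p_{13},\qquad p_{34}-s\,p_{13}.$$
So the coefficient of $s^2t^2$ in the image of $f$ is a nonzero multiple of a monomial. That is, $E_{14}^2E_{32}^2f\ne0$.

Let $M$ be the $\fm$-module generated by $f$, of spins $(a,b)$, and let $f_0\in M$ be a nonzero vector of weight zero. The elements $E_{14}^2$ and $E_{32}^2$ are highest weight vectors of $\fm$-submodules $M'$ and $M''$ of $U(\mathfrak{gl}_4)$, both of spins $(1,1)$, and $E_{23}^2\in M'$. Compose the action map $M'\otimes M''\otimes M\to V(\tau)$ with the projection onto the isotypic component of spins $(a+2,b+2)$. The composite factors through the Cartan product, and is injective on it since $E_{14}^2E_{32}^2f\ne0$. Cartan products of nonzero vectors are nonzero. Hence $P_{a+2,b+2}E_{23}^2E_{32}^2f_0\ne0$, and \eqref{test} fails.

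(b) Here all spins are at most $2$, and the vector $(p_1p_{134})^{2-c}(p_1^2p_{34})^c$ shows that $N_{20}\ne0$. By Lemma \ref{stable}, $V(\tau)_0$ is $S^2\ft$ or a summand of $\ft\otimes\bigwedge^2\ft$. So the projection $\Pi$ onto its $S_4$-invariants has rank at most one. Put $\Omega=\sum_{i<j}s_{ij}$ and $\iota=s_{13}s_{24}$. On the fixed space $N_{00}+N_{02}+N_{20}+N_{22}$ of $\langle s_{12},s_{34}\rangle$ we have
$$\Omega=1-\iota+6\Pi .$$
Indeed, only the representations $(4),(3,1),(2,2)$ have such fixed vectors, and on these $(\Omega,\iota)=(6,1),(2,-1),(0,1)$.

Suppose \eqref{test} holds. As in the proof of Lemma \ref{local}, it gives $P_{02}\Omega P_{20}=P_{22}\Omega P_{00}=0$. The first equation says that $\iota v=6P_{02}\Pi v$ for $v\in N_{20}$. Hence there is an invariant unit vector $\xi=\sum\xi_{ab}$, and $\xi_{02}=\iota\xi_{20}\ne0$. Taking $v=\xi_{20}$ gives $\|\xi_{20}\|^2=\|\xi_{02}\|^2=1/6$. The second equation says that $\xi_{00}=0$ or $\xi_{22}=0$. So $\langle C_{12}\xi,\xi\rangle$ is $1$ or $5$, and $\langle\sum_{i<j}C_{ij}\xi,\xi\rangle$ is $6$ or $30$. But $\sum_{i<j}C_{ij}$ is half the Casimir operator. It acts by $\frac12\sum\tau_i(\tau_i+5-2i)$, which is $10$, $15$ or $22$. This is a contradiction.
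\end{proof}

The next proposition completes the proof of Theorem \ref{A} in type $A$.

\begin{proposition}
For wide $\lambda$, the module $V(\lambda)_0$ is irreducible if and only if $\lambda$ is $(3,3,-2,-2,-2)$ or its dual.
\end{proposition}

\begin{proof}
For this weight, Howe duality identifies $V(\lambda)_0$ with
$$\bigl((S^2\bc^2)^{\otimes5}\bigr)^{\operatorname{SL}_2}=\bigl((\bc^3)^{\otimes5}\bigr)^{\SO_3}.$$
By Schur--Weyl duality, this is the sum of the Specht modules of the partitions $(\nu_1,\nu_2,\nu_3)$ of $5$ whose three parts have equal parity. The only such partition is $(3,1,1)$.

Conversely, let $\lambda$ be wide with $V(\lambda)_0$ irreducible. We first show that $\mathcal T(\lambda)$ contains a wide weight. By induction it suffices, for $n\ge5$, to find a wide $\mu\in\bz^{n-1}$ of sum zero interlacing $\lambda$. The interlacing and wideness inequalities put each $\mu_j$ in a nonempty interval. The sum of the lower endpoints is
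$$\max(\lambda_2,2)+\max(\lambda_3,1)+\lambda_4+\dots+\lambda_n .$$
If $\lambda_3\ge0$, this is at most $2-\lambda_1\le0$. If $\lambda_3<0$ and $\lambda_2=1$, it is at most $3+\lambda_{n-1}+\lambda_n\le0$. If $\lambda_3<0$ and $\lambda_2\ge2$, it equals $1-\lambda_1+|\lambda_3|$, which is at most $0$ since $2\lambda_1\ge3|\lambda_3|$. By duality the sum of the upper endpoints is at least $0$. So $\mu$ exists.

By Proposition \ref{forb}(a), after dualizing if necessary, our wide $\tau\in\mathcal T(\lambda)$ has $\tau_2-\tau_4\le3$. Thus
$$\tau=(1+c,1,-c,-2),\qquad c\in\{1,2\}.$$
Branching to $\GL_3$ gives $d(\tau)=7$ for $c=1$ and $d(\tau)=6$ for $c=2$. Irreducible representations of $S_4$ have dimension at most $3$, so $n\ge5$.

Suppose $\lambda_{n-2}\ge1$. If $c=2$, then $\lambda_1+\dots+\lambda_{n-2}\ge5$, so $\lambda_n\le-3$. Then $\mathcal T(\lambda)$ contains the forbidden weight $(3,1,-1,-3)$. If $c=1$, then $\tau$ is self-dual, and we replace $\lambda$ by its dual. So we may assume $\lambda_{n-2}\le0$.

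If $\lambda_1\ge2+c$, then $(2+c,0,-c,-2)\in\mathcal T(\lambda)$. If $\lambda_3\ge1-c$, then $(1+c,0,1-c,-2)\in\mathcal T(\lambda)$. Both weights are forbidden. Hence $\lambda_1=1+c$ and $\lambda_3=-c$, and
$$0=\sum\lambda_j\le2(1+c)-(n-3)c-2=(5-n)c .$$
So $n=5$ and $\lambda=(1+c,1+c,-c,-c,-2)$. For $c=1$ we have $d(\lambda)\ge7$, while irreducible representations of $S_5$ have dimension at most $6$. So $c=2$.
\end{proof}

\section{Irreducible zero weight spaces for the other groups}\label{other}

The weights in parts (2)--(7) of Theorem \ref{A} are small. When $-1\in W$, and for $E_6$, their zero weight spaces are irreducible by [R1], [R2]. In these cases we need only exclude the other weights.

\subsection*{Groups with $-1\in W$ and $\ell\ge2$}
If $V(\lambda)_0$ is irreducible, then $-1$ acts by a scalar. By [LS, Theorem 1.3 and Table 1], this forces either $\lambda=k\mu$ with $k\ge1$ and $\mu$ in our list (up to a diagram automorphism), or $\lambda=2\omega_3$ in type $C_3$. In the latter case $d(\lambda)=4$, as $S^2V(\omega_3)=V(2\omega_3)\oplus V(2\omega_1)$. This exceeds the degrees of the irreducible characters of $W=S_4\times\{\pm1\}$.

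Suppose $k\ge2$. Take a nonzero $f\in V(\mu)_0$ which is real valued on the split real form of $\tilde G$. Then $z=\sum_w(wf)^2$ is a nonzero invariant in $V(2\mu)_0$. The weight $\mu$ is a multiple of some $\omega_i$, and powers of the products $p_\beta p_{-\beta}$, $\beta\in W\omega_i$, show that $d(2\mu)>1$. By \eqref{prop}, $zV((k-2)\mu)_0$ is a proper nonzero submodule of $V(k\mu)_0$.

\subsection*{Type $E_6$}
Reeder [R3, Section 6] proved that an irreducible zero weight space either comes from $\lambda=0$ or a weight in our list, or has dimension $81$. The following lemma excludes the last possibility.

\begin{lemma}
Let $W'\subset W(E_6)$ be the parabolic subgroup of type $D_4$. Every $V(\lambda)_0$ has a nonzero $W'$-invariant, and no irreducible $W$-module of dimension $81$ has one.
\end{lemma}

\begin{proof}
The $\operatorname{Spin}_8$-invariants in $V(\omega_1)$ are spanned by three weight vectors, whose weights $a,b,c$ have sum zero. We have $V(\omega_3)=\bigwedge^2V(\omega_1)$ and $V(\omega_4)=\bigwedge^3V(\omega_1)$, while $V(\omega_6),V(\omega_5)$ are dual to $V(\omega_1),V(\omega_3)$. So there are $\operatorname{Spin}_8$-invariants of weights $a,b,c$ in $V(\omega_1)$ and $V(\omega_5)$, and of weights $-a,-b,-c$ in $V(\omega_3)$ and $V(\omega_6)$. There are also invariants of weight zero in $V(\omega_4)$ and in the adjoint representation $V(\omega_2)$. For $\lambda=\sum a_i\omega_i\in\Lambda^+$ we have $a_1+a_5\equiv a_3+a_6\pmod3$. Hence some product of these invariants lies in $V(\lambda)_0$, and it is fixed by $W'$.

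The normalizer $N$ of $W'$ has index $45$, and $N/W'\simeq S_3$ acts irreducibly on the plane $E=\ft^{W'}$. So $\Ind_{W'}^W1$ is the sum of two modules of dimension $45$ and two copies of $\Ind_N^WE$. The module $\Ind_N^WE$ has dimension $90$. By Frobenius reciprocity it contains $\ft$ and no one dimensional module. A constituent of dimension $81$ would leave a complement of dimension $3$. This is impossible, since the nonlinear irreducible characters of $W$ have degree at least $6$.
\end{proof}

\subsection*{Type $D_n$, $n=2r+1\ge5$}
We may assume $\lambda_n\ge0$, so that $\lambda$ is a partition of even size. Let $\mathcal E\subset W$ be the group of even sign changes. Its characters are the products $\chi_J$ of the signs indexed by $J\subset[n]$, with $\chi_J=\chi_{[n]\setminus J}$. Call $\min(|J|,n-|J|)$ the {\em type} of $\chi_J$. By Clifford theory, a $W$-module is irreducible if and only if exactly one type occurs in it and the corresponding eigenspaces are irreducible under their stabilizers.

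Let $q_J\in V(\varpi_{2|J|})$ be the image of $e_{\pm J}$. For $a\notin\pm J$, let $q_{J,a}\in V(\varpi_{2|J|+1})$ be the image of $e_{\pm J}\wedge e_a$. Here $|J|\le r$. These vectors are nonzero; in degree $n$, this is because $e_{\pm J}\wedge e_a$ is not an eigenvector of the Hodge star. Write $q_a=q_{\emptyset,a}$. The vector $q_J$ has character $\chi_J$. For $J,J'\subset[n-1]$, the product $q_{J,n}q_{J',-n}$ is an eigenvector for the even sign changes of $[n-1]$. So, putting $K=J\triangle J'$,
\begin{equation}\label{odd}
\chi_K\text{ or }\chi_{K\cup\{n\}}\text{ occurs in }V(\varpi_{2|J|+1}+\varpi_{2|J'|+1})_0 .
\end{equation}
The space $V(2\varpi_1)_0$ is spanned by the $\mathcal E$-invariant vectors $z_j=q_jq_{-j}$, with the single relation $\sum z_j=0$. It is irreducible. The space $V(\varpi_{2s})_0$ is also irreducible, since its basis $q_J$, $|J|=s$, has distinct characters of one type.

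Write $\lambda$ as a sum of {\em pieces}, each of which is a $\varpi_i$ with $i$ even or a $\varpi_i+\varpi_j$ with $i,j$ odd. By the above, a nontrivial character occurs for every piece other than $2\varpi_1$. Its conjugates occur as well. Multiplying by an eigenvector, we see that a nontrivial character occurs for every sum containing such a piece.

\smallskip
{\bf Case I:} {\em there are at least two pieces.} If two pieces differ from $2\varpi_1$, then $\lambda=\lambda'+\lambda''$, where types $c$ and $c'$ with $1\le c\le c'\le r$ occur for $\lambda'$ and $\lambda''$. Products give characters $\chi_K$ with $|K|=c'-c$ and with $|K|=c'-c+2$. Their types differ, as $n$ is odd.

If exactly one piece differs from $2\varpi_1$, let $U$ be a nonzero $\chi_J$-eigenspace in $V(\lambda-2\varpi_1)_0$, with $1\le|J|\le r$. The space $(\sum_{j\in J}z_j)U$ is stable under the stabilizer of $\chi_J$. By \eqref{prop}, it is a proper subspace of the $\chi_J$-eigenspace of $V(\lambda)_0$. If all pieces equal $2\varpi_1$, then $(\sum z_j^2)V(\lambda-4\varpi_1)_0$ is likewise a proper nonzero submodule. So $V(\lambda)_0$ is reducible in Case I.

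\smallskip
{\bf Case II:} $\lambda=\varpi_1+\varpi_{2t+1}$, $1\le t\le r$. The zero weight space is spanned by
$$f^\pm_{J,j}=q_jq_{J,-j}\pm q_{-j}q_{J,j},\qquad|J|=t,\quad j\in[n]\setminus J .$$
These are nonzero by unique factorization, and their characters are $\chi_J$ and $\chi_{J\cup\{j\}}$. For $t<r$ the types differ. For $t=r$ only the type $r$ occurs; this statement holds for $n=3$ too. From $V(\varpi_1)\otimes V(\varpi_n)=V(\lambda)\oplus V(\varpi_{n-1})$ we get
$$d(\lambda)=n\binom{2r}r-\binom nr=r\binom nr ,$$
so each eigenspace has dimension $r$. The sum $\sum_jf^+_{J,j}$ vanishes, being the image of $e_{\pm J}$ under an equivariant map $V(\varpi_{n-1})\to V(\lambda)$. So the $f^+_{J,j}$ span the standard representation of $S_{r+1}$, which fills the eigenspace. Thus $V(\lambda)_0$ is irreducible exactly when $t=r$.

\smallskip
{\bf Case III:} $\lambda=\varpi_{2s+1}+\varpi_{2t+1}$, $1\le s\le t\le r$. If $t-s+2\le r$, then \eqref{odd} with $|K|=t-s$ and with $|K|=t-s+2$ gives two different types. Otherwise $\lambda=(2,2,2,1^{n-3})$. The highest weight vector generates an $\SO_4\times\SO_{2n-4}$-module of highest weight $((2,2),(2,1^{n-3}))$. The Weyl group of $\SO_4$ acts trivially on the zero weight line of the first factor. So, by Case II, this module has a zero weight vector $f$ on which the sign changes even in both factors act by $\chi_K$, with $K\subset\{3,\dots,n\}$ and $|K|=r-1$. A sign change $w$ that is odd in both factors carries this module to a non-isomorphic one. Hence both vectors $f\pm wf$ are nonzero. Their characters $\chi_K$ and $\chi_{K\cup\{1,2\}}$ have types $r-1$ and $r$. So $V(\lambda)_0$ is reducible.

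This finishes the proof of Theorem \ref{A}. \qed

\section{Free weights and copies of the regular representation}

\begin{definition}
A weight $\gamma\in\Lambda^+$ is {\em free} if there are $f\in V(\gamma)_0$ and $g\in\tilde G$ with $f(g)\ne0$ and $f(\dot wg)=0$ for all $w\ne1$ in $W$.
\end{definition}

\begin{lemma}\label{copies}
If $\gamma$ is free and $\mu\in\Lambda^+$, then $V(\gamma+\mu)_0$ contains at least $d(\mu)/|W|$ copies of $\bc[W]$.
\end{lemma}

\begin{proof}
The evaluation $f\mapsto(f(\dot wg))_w$ is a $W$-map from $V(\gamma)_0$ to the regular representation. For some $g$ its image contains a delta function, so it is onto. It is then onto for all $g$ in a dense open set $Y$.

Let $r=\lceil d(\mu)/|W|\rceil$. For $j=1,\dots,r$ in turn, choose a nonzero $h_j\in V(\mu)_0$ vanishing at all the points $\dot wg_i$ with $i<j$; these are fewer than $d(\mu)$ conditions. Then choose $g_j\in Y$ with $h_j(\dot wg_j)\ne0$ for all $w$. By triangularity, evaluation at $g_1,\dots,g_r$ maps $\sum_jh_jV(\gamma)_0$ onto $\bc[W]^{\oplus r}$. So $V(\gamma+\mu)_0$ maps equivariantly onto this module.
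\end{proof}

\begin{lemma}\label{multiple}
If $\gamma\in\Lambda^+$ is nonzero and is not a multiple of a thin weight, then some positive multiple of $\gamma$ is free.
\end{lemma}

\begin{proof}
Let $K$ be the normal subgroup of $W$ acting by scalars on every $V(k\gamma)_0$. Let $O$ be the union of the orbits $W\omega_i$ for the $\omega_i$ occurring in $\gamma$. Suppose $\mu\in\Lambda^+$ involves only these $\omega_i$. Then $k\gamma-\mu\in\Lambda^+$ for large $k$. Multiplying by an eigenvector in $V(k\gamma-\mu)_0$ shows that each $w\in K$ is a scalar on $V(\mu)_0$.

A relation $\sum_{\beta\in O}n_\beta\beta=0$ with integers $n_\beta\ge0$ gives a vector $\prod p_\beta^{n_\beta}$ in such a space. By unique factorization, the relation is $K$-invariant. Since $\sum_{\beta\in O}\beta=0$, these relations span the kernel of $\bc^O\to\ft^*$. So $K$ acts trivially on this kernel.

If $K\ne1$, it fixes no nonzero vector of $\ft^*$, because $W$ acts irreducibly. Then $K$ has exactly $|O|-\ell$ orbits on $O$, each of size at least two. Hence $|O|\le2\ell$. As every orbit $W\omega_i$ has more than $\ell$ elements, $\gamma$ is a multiple of a thin weight. Therefore $K=1$.

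So each $w\ne1$ has two different eigenvalues on some $V(k\gamma)_0$. For general $g$, a combination of two eigenvectors vanishes at $\dot wg$ and not at $g$. Take the product of these functions over all $w\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $\ell\ge2$. By [KP, Theorem 1.1], there are a finite index sublattice $\Gamma$ of the root lattice and finitely many closed rational polyhedral cones covering the dominant chamber, such that $d$ is a polynomial of degree at most $D=\dim G$ on the intersection of each cone with each coset of $\Gamma$. Subdivide, so that the cones are simplicial. By Lemma \ref{multiple}, we can scale their generators so that they lie in $\Gamma$, every generator not on a thin ray is free, and the sum of any two distinct generators of a cone is free.

Write $\lambda=\sum x_j\gamma_j$ in the generators of a cone, with $x_1\ge x_2\ge\dots\ge0$. If $\gamma_1$ is not on a thin ray, put $\gamma=\gamma_1$ and $N=\lfloor x_1\rfloor$. Otherwise put $\gamma=\gamma_1+\gamma_2$ and $N=\lfloor x_2\rfloor$. In both cases $\delta(\lambda)=O(N+1)$, so we may assume $N\ge D$. For $k=0,\dots,N$, the function $h(k)=d(\lambda-k\gamma)$ is a polynomial of degree at most $D$ with values in $[0,h(0)]$. Lagrange interpolation at $k=j\lfloor N/D\rfloor$, $0\le j\le D$, gives $h(0)-h(1)=O(h(0)/N)$. By Lemma \ref{copies}, $V(\lambda)_0$ has a free summand of dimension at least $h(1)$.
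\end{proof}

\section{The result in large rank and its proof}

In this section $G$ has type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, and $n$ is larger than an absolute constant. The letter $c$ denotes positive absolute constants, and the constants in $O(\cdot)$ are absolute.

\begin{proposition}\label{random}
There is an absolute constant $C_0$ with the following property. Let $q\ge C_0\sqrt n$, and let $i,i_1,\dots,i_q$ be integers with
$$\sqrt n\log n\le i\le i_t\le\min(2i,\ n-\sqrt n\log n).$$
In type $A$, assume that all $i_t\le n/2$ and that $n$ divides $\sum i_t$. In the other types, assume that $\sum i_t$ is even. Then $\gamma=\sum_t\omega_{i_t}$ is free.
\end{proposition}

\begin{proof}
Put $\mathcal I=[n]$ in type $A$ and $\mathcal I=\pm[n]$ otherwise. A subset of $\mathcal I$ is {\em admissible} if it contains no pair $\pm j$. Set
$$\kappa=qi/n\ge C_0\log n,\qquad D=\lceil1000n/i\rceil,\qquad n=mD+e\quad(3\le e\le D+2).$$
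Then $m\le i/1000$ and $\kappa/1001\le q/D\le\kappa/1000$, and $m/D\to\infty$ as $n\to\infty$.

\smallskip
{\bf Step 1: a graph.} On the vertex set $\bz/m$, take the edges $\{v,v+j\}$ for $1\le j\le D$, and the $e$ {\em chords} $\{v,v+\lfloor m/3\rfloor\}$ for $v\in\{0,2,3,\dots,e\}$. Identify the set of edges with $[n]$. The {\em star} $N_v\subset[n]$ is the set of edges at $v$. It has $2D$ or $2D+1$ elements, and two stars share at most one.

This graph has no nontrivial automorphism. Indeed, an edge of difference $j\le D$ lies in $2D-1-j$ triangles, and a chord lies in none. So an automorphism preserves the cycle of edges of difference $1$. It also preserves the set of endpoints of chords, which has no dihedral symmetry. Since each edge is the intersection of two stars, the identity is the only element of $W$ that permutes the stars.

\smallskip
{\bf Step 2: random sets.} Choose admissible sets $S_t$ of size $i_t$ independently, as follows. For each $j\le D$, toss a fair coin to orient all edges of difference $j$ forwards or all backwards. Do the same for the chords. Each vertex now has $D$ or $D+1$ outgoing edges, and {\em picks} one uniformly. The $m$ picks are distinct, and a given edge is picked with probability at most $1/D$. Add $i_t-m$ {\em extra} elements, chosen uniformly from the rest of $[n]$. In types $B,C,D$, give the extra elements independent uniform signs.

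Let $X$ be an admissible set with $|X|\le2D+1$ which contains no star. Put $h=\min_v|N_v\setminus X|\ge1$. We claim that
\begin{equation}\label{miss}
\Pr(S_t\cap X=\emptyset)\ge c\,h/D .
\end{equation}
Let $x_v$ be the number of outgoing edges at $v$ which lie in $X$, so that $\sum x_v\le2D+1$. Given the orientation, the vertices with $x_v\le7D/8$ all pick outside $X$ with probability at least
$$\prod(1-x_v/D)\ge\exp\Bigl(-8\sum x_v/D\Bigr)\ge\exp(-17).$$

Suppose $h<D/2$, the minimum being attained at $v$. Then every other star has at most $h+2\le7D/8$ elements in $X$. The vertex $v$ picks outside $X$ with probability at least $h/(2D+2)$.

Suppose $h\ge D/2$. At most two stars have more than $7D/8$ elements in $X$. For each of them, $x_v$ is a sum of at most $D+1$ independent $\{0,1\}$-valued variables, with total mean at most $3D/4+1/2$. As $D\ge1000$, Chebyshev's inequality shows that all $x_v\le7D/8$ with probability at least $1/2$.

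In both cases the picks avoid $X$ with probability at least $ch/D$. Given the picks, the extra elements avoid $X$ with probability at least $(1-i_t/(0.9n))^{2D+1}$ in type $A$. In the other types, the random signs and Jensen's inequality give the lower bound $2^{-(2D+1)i_t/n}$. Both bounds are at least $c$, since $Di_t/n=O(1)$, and $i_t\le n/2$ in type $A$. This proves \eqref{miss}.

A set $X$ with a given $h$ is obtained from a star by removing $h$ elements and adding at most $h+1$. So there are at most $(3n)^{4h}$ such sets. For large $C_0$, the sum $\sum_{h\ge1}(3n)^{4h}\exp(-ch\lfloor q/2\rfloor/D)$ tends to zero. Hence, with probability tending to one:
\begin{itemize}
\item[$(*)$] every admissible set of size at most $2D+1$ which meets all the $S_t$ with $t\le q/2$ contains a star.
\end{itemize}

\smallskip
{\bf Step 3: making the weight zero.} Let $p_S\in V(\omega_{|S|})$ be the extremal vector $e_S$. Let $(\Delta_1,\dots,\Delta_n)\in\bz^n$ be the weight of $\prod_tp_{S_t}$, normalized to have sum zero in type $A$. If $\pi_j\le1/D$ is the probability that $j$ is picked, then the mean contribution of $S_t$ to $\Delta_j$ is $(\pi_j-m/n)(n-i_t)/(n-m)$ in type $A$, and $\pi_j$ otherwise. So $|\mathbb E\Delta_j|\le q/D\le\kappa/1000$. The contributions are independent and bounded by $1$, and their total variance is at most $3\kappa$.

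For $j\ne j'$, the probability that $j$ is extra in $S_t$ and $j'$ is absent, ignoring signs, is at least
$$\Bigl(1-\frac2D\Bigr)\frac{i_t-m}{n-m}\cdot\frac{n-i_t}{n-m-1}\ge0.99\,\frac{i(n-i_t)}{n^2}.$$
This is at least $0.49\,i/n$ in type $A$, and at least $c\log n/\sqrt n$ in every type. In types $B,C,D$, a given $a\in\mathcal I$ is extra with probability at least $0.49\,i/n$. By the inequalities of Bernstein and Chernoff, for large $C_0$ the following all hold with probability tending to one.
\begin{itemize}
\item[(i)] $|\Delta_j|\le\kappa/100$ for all $j$.
\item[(ii)] For all $j\ne j'$, there is $t>q/2$ such that $j$ is extra in $S_t$ and $j'$ is absent, ignoring signs. In type $A$ there are at least $\kappa/10$ such $t$.
\item[(iii)] In types $B,C,D$, each $a\in\mathcal I$ is extra in at least $\kappa/10$ sets $S_t$ with $t>q/2$.
\end{itemize}
Fix sets satisfying $(*)$ and (i)--(iii). We now alter only extra elements of sets with $t>q/2$. This preserves the picks and $(*)$.

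In type $A$, as long as $\Delta\ne0$, choose $j,j'$ with $\Delta_j>0>\Delta_{j'}$. Replace $j$ by $j'$ in a set given by (ii) which has not yet been altered at $j$ or $j'$. Each index takes part in at most $\kappa/100$ replacements, so such a set exists.

In the other types $\sum\Delta_j$ is even. Pair off the indices with $\Delta_j$ odd. For each pair $j,j'$, replace the extra element $\pm j$ by $j'$ in a set given by (ii). Now all $\Delta_j$ are even, and $|\Delta_j|\le\kappa/100+1$. By (iii), we can make them zero by changing signs of extra elements.

In all types we obtain $f=\prod_tp_{S_t}\in V(\gamma)_0$.

\smallskip
{\bf Step 4: the point.} For $g\in\tilde G$, let $F_k(g)$ be the span of the first $k$ rows of $g^{-1}$ in the defining representation. It is a space of linear forms, isotropic in types $B,C,D$. The value $p_S(g)$ is the minor of $g^{-1}$ in the first $|S|$ rows and the columns $S$. So $p_S(g)\ne0$ exactly when the restriction $F_{|S|}(g)\to\bc^S$ is bijective.

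For each vertex $v$, take a general linear form supported on the coordinates in $N_v$. Let $F$ be the span of these $m$ forms. In types $B,C,D$ it is isotropic, since $N_v\subset[n]$. The picks in $S_t$ are distinct representatives of the stars. Hence $\dim F=m$ and $F\to\bc^{S_t}$ is injective. The set $Y=\{g:F_m(g)=F\}$ is a coset of a parabolic subgroup, so it is irreducible.

No $p_{S_t}$ vanishes identically on $Y$. In type $A$ this is clear, as we may enlarge $F$ arbitrarily. In the other types, use the bilinear form to identify the defining representation with its dual, and let $E$ be the isotropic span of the $e_a$, $a\in S_t$. Write $E=E_1\oplus E_2$ with $E_2=E\cap F^\perp$. Then $E_1\oplus F$ is nondegenerate, and $E_2$ has an isotropic dual partner $F'$ in $(E_1\oplus F)^\perp$. The space $F\oplus F'$ is isotropic and pairs perfectly with $E$. It equals $F_{i_t}(g)$ for some $g\in Y$, by Witt's theorem and $i_t\le n-2$.

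So there is $g\in Y$ with $f(g)\ne0$. Suppose $f(\dot wg)\ne0$. Then $p_{w^{-1}S_t}(g)\ne0$ for all $t$. So each $w^{-1}S_t$ meets every star, since otherwise one of our $m$ forms would restrict to zero. By $(*)$, each $wN_v$ contains a star. Thus $w$ maps the finite family of subsets of $\mathcal I$ containing a star into itself, hence onto itself. It therefore permutes the minimal members of this family, which are the stars. By Step 1, $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $\sigma(\lambda)\le\ell$, taking $C$ large forces $G$ to be classical of large rank. From the indices $j$ with $a_j>0$, discard those within $\sqrt n\log n$ of $0$ or $n$. In type $A$, we may assume by duality that at least half of the rest are at most $n/2$, and we keep only these. By the pigeonhole principle, some interval $[i,2i]$ with $i\ge\sqrt n\log n$ contains a set $I$ of at least $cC\sqrt n$ of the remaining indices.

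By Szemer\'edi's theorem [S], there is an absolute constant $c_1$ such that any set of at least $c_1\sqrt n$ distinct residues modulo $n$ has a nonempty subset with sum zero. So in type $A$ we can split all but $O(\sqrt n)$ elements of $I$ into sets of size $O(\sqrt n)$ whose sums are divisible by $n$. In the other types we use pairs with even sum. Taking unions of these sets, we obtain weights $\gamma,\gamma'\in\Lambda^+$ which are sums of $q$ and $q'$ distinct $\omega_j$, $j\in I$, with
$$C_0\sqrt n\le q=O(\sqrt n),\qquad q'\ge|I|/2 .$$
Both $\lambda-\gamma$ and $\lambda-\gamma'$ lie in $\Lambda^+$, and $\gamma$ is free by Proposition \ref{random}. The inclusion $V(\lambda)\subset V(\gamma)\otimes V(\lambda-\gamma)$ gives $d(\lambda)\le d(\lambda-\gamma)\dim V(\gamma)$. So, by Lemma \ref{copies}, the number of copies of $\bc[W]$ in $V(\lambda)_0$ is at least
\begin{equation}\label{count}
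\frac{d(\lambda)}{|W|\dim V(\gamma)} .
\end{equation}

Put $L=i\log(2n/i)$, so that $n\log n=O(\sqrt n\,L)$. Since $\dim V(\omega_j)\le\binom{2n+1}{j}$, the logarithm of the denominator in \eqref{count} is $O(\sqrt n\,L)$.

Next, apply Weyl's dimension formula to $\gamma'$; all its factors are at least $1$. If $\max I\le n/2$, use the roots $\varepsilon_u-\varepsilon_v$ with $u\le i$ and $v>\max I$. Each contributes a factor at least $1+q'/v$, where $q'\le v$. Otherwise $G$ is not of type $A$ and $i>n/4$. Then use the roots $\varepsilon_u+\varepsilon_v$ with $u<v\le i$, each of which contributes at least $1+q'/n$. In both cases $\log\dim V(\gamma')\ge cq'L$. As $V(\gamma')$ has at most $(2n+1)^n$ weights,
$$\log d(\lambda)\ge\log d(\gamma')\ge(cC-O(1))\sqrt n\,L .$$
For $C$ large in terms of $\epsilon$, the denominator in \eqref{count} is therefore at most $d(\lambda)^\epsilon$.
\end{proof}

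\begin{remark}\label{last}
(a) The bound in Theorem \ref{B} cannot be replaced by $o(\sqrt\ell)$ in any classical series. Take $\lambda=\omega_2+\omega_4+\dots+\omega_{2s}$ in types $B,C,D$, and $\lambda=\sum_{j\le s}(\omega_j+\omega_{n-j})$ in type $A$. Then $\dim V(\lambda)\le(2n+1)^{s(s+1)}$. This is less than $|W|$ when $s\le0.9\sqrt n$ and $n$ is large.

(b) Let $\lambda$ be a partition of $kn$ with at most $n$ parts. By [G], the multiplicity of the Specht module of $\nu\vdash n$ in the weight space $(k^n)$ of $S_\lambda(\bc^n)$ is the plethysm coefficient $\langle s_\nu[h_k],s_\lambda\rangle$. So Theorem \ref{B} has the following consequence. If $\lambda$ has at least $C(\epsilon)\sqrt n\log(2n)$ distinct parts, then for every $\nu\vdash n$,
$$f^\nu\,K_{\lambda,(k^n)}^{\,1-\epsilon}\le\langle s_\nu[h_k],s_\lambda\rangle\le K_{\lambda,(k^n)} .$$
Here $f^\nu$ is the dimension of the Specht module and $K$ is the Kostka number.
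\end{remark}

\end{document}
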